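# Uniqueness of extremal conformal structures on projective surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mettler associated to a projective surface an energy functional on conformal structures. We prove that on a closed properly convex surface of genus at least two, the conformal class of the Blaschke metric is the only critical point and is the global minimiser. This follows from a uniqueness theorem that does not assume projective flatness. We also construct, in every genus at least two, flat projective structures with non-closed critical points. These results settle two questions of Mettler.

## 1. Introduction

Throughout, $\Sigma$ is a closed connected oriented surface, and $\mathfrak p$ is a projective structure on $\Sigma$, that is, a class of torsion-free connections with the same unparametrised geodesics.

Each conformal structure $[g]$ determines a unique connection
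$$\nabla^{[g]}=D+A\in\mathfrak p,$$
where $D$ is a Weyl connection for $[g]$ and $g(A(\cdot)\cdot,\cdot)$ is totally symmetric and trace-free ([M1]; see also [F], [MT]). Mettler's functional is
$$\mathcal E([g])=\int_\Sigma |A|_g^2\,d\mu_g .$$
It vanishes exactly when $\mathfrak p$ contains a Weyl connection for $[g]$. Its critical points are called *extremal*. The class $[g]$ is *closed* if $D$ induces a flat connection on $\Lambda^2T^*\Sigma$.

### Previous results

Suppose $\chi(\Sigma)<0$.

* Mettler [M1, Theorem 5.2] proved that the Blaschke class of a properly convex structure is closed and extremal. Conversely, if a flat structure has a **closed** extremal class, then it is properly convex and that class is the Blaschke class.
* Mettler [M3] proved that $\mathcal E$ has at most one zero.
* Mettler and Paternain [MP] proved that a properly convex structure for which $\mathcal E$ has a zero is hyperbolic. Their vanishing theorem also covers certain non-flat structures.
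* In 2026, Mettler [M4, Theorem A] proved that the Blaschke metric is a critical point of the functional
$$\mathcal F(g)=\int_\Sigma|(\nabla-{}^g\nabla)_0|_g^2\,d\mu_g$$
on Riemannian metrics. Here $\nabla\in\mathfrak p$, ${}^g\nabla$ is the Levi-Civita connection, and $(\cdot)_0$ is the trace-free part.

Two questions were raised in [M1], in §5.2 and directly after Theorem 5.2. To my knowledge both have remained open.

1. Is the Blaschke class the only extremal class of a properly convex structure?
2. Can a flat projective structure have an extremal class that is not closed?

### New results

The answer to both questions is yes.

**Theorem A.** *Let $\mathfrak p$ be flat and $\chi(\Sigma)<0$.*

**(1)** *If $\mathfrak p$ is properly convex with Blaschke metric $h$, then $[h]$ is the only extremal conformal structure. For every $[g]$,*
$$\mathcal E([g])\ \ge\ \mathcal E([h])+2\int_\Sigma(\cosh r-1)\,d\mu_h ,$$
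*where $e^r$ is the pointwise quasiconformal dilatation between $[g]$ and $[h]$. In particular, the infimum of $\mathcal E$ is attained only at $[h]$, and it equals $4\pi\chi(\Sigma)+2\operatorname{Area}(h)$.*

**(2)** *For any extremal $[g]$, the following are equivalent:*

* *(i) $\mathfrak p$ is properly convex;*
* *(ii) $[g]$ is closed;*
* *(iii) there is no point at which $\operatorname{Ric}(\nabla^{[g]})$ is symmetric and positive definite.*

Part (1) removes the closedness hypothesis from the uniqueness statement of [M1]. It contains the theorem of [MP] on convex structures, because $\mathcal E([h])=0$ only in the hyperbolic case. It also strengthens [M4, Theorem A].

**Corollary.** *If $\mathfrak p$ is properly convex and $\chi(\Sigma)<0$, the global minimisers of $\mathcal F$ are exactly the constant multiples of the Blaschke metric.*

Part (1) is a special case of the next theorem. For a metric $g$, put $K=\frac12\operatorname{tr}_g\operatorname{Ric}(D)$. This differs from the Gauss curvature by a divergence, so $\int K\,d\mu_g=2\pi\chi(\Sigma)$.

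**Theorem B.** *Let $\mathfrak p$ be any projective structure on $\Sigma$. Suppose that $[h]$ is extremal and that its data $K$ and $A$ satisfy*
$$K\le\tfrac14|A|_h^2 ,$$
*with strict inequality somewhere. Then $[h]$ is the only extremal conformal structure, and it is the global minimiser of $\mathcal E$.*

The hypothesis does not depend on the choice of $h$ in its class. Strictness somewhere is automatic when $\chi(\Sigma)<0$. It cannot be dropped in general: on the Euclidean torus every constant conformal structure has zero energy.

**Theorem C.** *Every closed oriented surface of genus at least two carries flat projective structures with a non-closed extremal conformal structure. There are examples with $A\not\equiv0$ and examples with $A\equiv0$. The latter are projectively flat Weyl connections with non-symmetric Ricci tensor.*

By Theorem A these structures are not properly convex. So the existence of an extremal class does not by itself characterise convexity. Also, "properly convex" cannot be weakened to "flat" in the theorem of Mettler and Paternain.

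To prove Theorem B, we differentiate $\mathcal E$ along a deformation that moves $[g]$ away from $[h]$. After we subtract an explicit exact form, the integrand is pointwise non-negative. Theorem C is proved by gluing an explicit cylinder into a cusped hyperbolic surface.

## 2. Preliminaries

We use $\operatorname{Ric}(Y,Z)=\operatorname{tr}(X\mapsto R(X,Y)Z)$ and write $\operatorname{Ric}^+$ for the symmetric part.

Let $z$ be a holomorphic coordinate for $[g]$, and write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. The connections of the form $D+A$ are the real torsion-free connections with
$$\nabla_\partial\partial=f\partial+a\bar\partial,\qquad \nabla_\partial\bar\partial=0. \tag{2.1}$$
Here $f$ describes $D$ and $a$ describes $A$, with $|A|_g^2\,d\mu_g=4|a|^2\,dx\wedge dy$. From $R(\bar\partial,\partial)\partial=\nabla_{\bar\partial}(f\partial+a\bar\partial)$ we get
$$\operatorname{Ric}(\partial,\partial)=a_{\bar z}+\bar fa,\qquad \operatorname{Ric}(\bar\partial,\partial)=-(f_{\bar z}+|a|^2). \tag{2.2}$$
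In particular, $\operatorname{tr}_g\operatorname{Ric}(\nabla^{[g]})=2K-|A|_g^2$.

By [M1, §4], $[g]$ is extremal if and only if $a_{\bar z}+\bar fa=0$. This equation is written $\nabla''_\varphi\alpha=0$ there. Hence extremality is equivalent to
$$\operatorname{Ric}^+(\nabla^{[g]})=-\lambda g,\qquad \lambda=\tfrac12|A|_g^2-K. \tag{2.3}$$

The next formula is essentially in [M2, §3.1].

**Lemma 1.** *Let $\nabla\in\mathfrak p$, let $g$ be any metric, and put $\sigma=g^{-1}\otimes d\mu_g$. Define a vector field $V$ by $\nabla_i\sigma^{ij}=V^j\,d\mu_g$. Then*
$$\mathcal E([g])=4\pi\chi(\Sigma)+\int_\Sigma\Big(\tfrac14|V|_g^2-\operatorname{tr}_g\operatorname{Ric}(\nabla)\Big)d\mu_g .$$

*Proof.* Write $\nabla=\nabla^{[g]}+\Upsilon\otimes\mathrm{Id}+\mathrm{Id}\otimes\Upsilon$. Since $D\sigma=0$ and $A$ is totally trace-free, $\nabla^{[g]}_i\sigma^{ij}=0$. The two upper indices and the volume factor then give
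$$\nabla_i\sigma^{ij}=(3+2-3)\,\sigma^{ij}\Upsilon_i ,$$
so $V=2\Upsilon^\sharp$. The projective change formula for the Ricci tensor is
$$\operatorname{Ric}^+(\nabla)=\operatorname{Ric}^+(\nabla^{[g]})-\operatorname{Sym}\nabla^{[g]}\Upsilon+\Upsilon\otimes\Upsilon .$$
Taking the trace gives
$$\operatorname{tr}_g\operatorname{Ric}(\nabla)=2K-|A|_g^2-\operatorname{div}_g\Upsilon^\sharp+|\Upsilon|_g^2 .$$
Now integrate. ∎

## 3. Proof of Theorem B

In this section $\nabla=\nabla^{[h]}=D+A$, and $K$ and $\lambda$ refer to $h$. By (2.3) and the hypothesis,
$$\operatorname{Ric}^+(\nabla)=-\lambda h,\qquad \lambda\ge\tfrac14|A|_h^2, \tag{3.1}$$
with strict inequality somewhere.

Let $[g]$ be any conformal structure, and choose its representative with $d\mu_g=d\mu_h=:d\mu$. Using $h$, regard $g^{-1}$ as a symmetric endomorphism. Its eigenvalues are $e^{\pm r}$ with $r\ge0$. Put
$$T=\cosh r,\qquad Q=\sinh r,\qquad t=\tanh r .$$
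Then $g^{-1}=T\,\mathrm{Id}+S$, where $S$ is trace-free with eigenvalues $\pm Q$. The quantities $S$, $T$ and $Q^2$ are smooth on $\Sigma$. The function $r$ is continuous, and it is smooth on $U=\{r>0\}$.

By Lemma 1,
$$\mathcal E([g])=4\pi\chi(\Sigma)+\int_\Sigma W\,d\mu,\qquad W=2\lambda T+\tfrac14|V|_g^2 . \tag{3.2}$$
For $g=h$ we have $V=0$ and $T=1$. Therefore
$$\mathcal E([g])-\mathcal E([h])=\int_\Sigma\Big(2\lambda(\cosh r-1)+\tfrac14|V|_g^2\Big)d\mu\ \ge 0. \tag{3.3}$$
So $[h]$ is a global minimiser. It remains to prove that $U$ is empty when $[g]$ is extremal.

### Step 1. The energy density in an eigenframe

Near a point of $U$, choose an oriented $h$-orthonormal frame $E_1,E_2$, with dual coframe $\omega^1,\omega^2$, such that
$$g^{-1}=e^rE_1\otimes E_1+e^{-r}E_2\otimes E_2 .$$
Write $A(E_1)E_1=c_1E_1+c_2E_2$, so that $c_1^2+c_2^2=\frac14|A|_h^2$. The connection matrix, defined by $\nabla E_j=\theta^i_jE_i$, is
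$$\theta=\begin{pmatrix}\nu&-\gamma\\ \gamma&\nu\end{pmatrix}+\begin{pmatrix}\alpha&\beta\\ \beta&-\alpha\end{pmatrix},\qquad
\alpha=c_1\omega^1+c_2\omega^2,\quad \beta=c_2\omega^1-c_1\omega^2 .$$
The first summand is the connection matrix of $D$ and the second is $A$.

Let $\Theta=d\theta+\theta\wedge\theta$. The equations $\operatorname{Ric}(E_1,E_1)=\operatorname{Ric}(E_2,E_2)=-\lambda$ say that $\Theta^2_1=-\Theta^1_2=\lambda\,d\mu$. That is,
$$d(\gamma\pm\beta)=\pm2\alpha\wedge(\gamma\pm\beta)+\lambda\,d\mu. \tag{3.4}$$

Write $dr=r_1\omega^1+r_2\omega^2$ and put
$$p=\gamma(E_2)+c_1,\qquad q=\gamma(E_1)+c_2 .$$
Then
$$\gamma+\beta=q\,\omega^1+(p-2c_1)\omega^2,\qquad \gamma-\beta=(q-2c_2)\omega^1+p\,\omega^2. \tag{3.5}$$

In the frame $E_i\otimes E_j\otimes d\mu$, the components of $\nabla\sigma$ are
$$(\nabla\sigma)^{11}=e^r(dr+2\alpha),\quad (\nabla\sigma)^{22}=-e^{-r}(dr+2\alpha),\quad (\nabla\sigma)^{12}=2Q\gamma+2T\beta .$$
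The form $\nu$ cancels against the derivative of the volume factor. Contracting gives
$$V^1=e^rr_1+2Qp,\qquad V^2=-e^{-r}r_2+2Qq .$$
Introduce the variables
$$\begin{aligned}
x_1&=e^{r/2}r_1,& x_2&=2e^{-r/2}Qp,& x_3&=t\,e^{r/2}c_1,\\
y_1&=-e^{-r/2}r_2,& y_2&=2e^{r/2}Qq,& y_3&=t\,e^{-r/2}c_2 .
\end{aligned}$$
Since $|V|_g^2=e^{-r}(V^1)^2+e^r(V^2)^2$, we obtain
$$W=2\lambda T+\tfrac14(x_1+x_2)^2+\tfrac14(y_1+y_2)^2 .$$

### Step 2. A deformation

For small $s$ define
$$S_s=(1+sT)S,\qquad g_s^{-1}=\sqrt{1+\tfrac12\operatorname{tr}S_s^2}\;\mathrm{Id}+S_s .$$
This is a smooth family of metrics on all of $\Sigma$, with $g_0=g$ and volume form $d\mu$. The eigenframe does not depend on $s$, and so neither do $p$ and $q$.

Let a dot denote $d/ds$ at $s=0$. From $\sinh r_s=(1+sT)Q$ we get $\dot r=Q$. Hence $\dot r_i=Tr_i$ and $\dot Q=TQ$, and so
$$\dot x_1=(T+\tfrac Q2)x_1,\quad \dot x_2=(T-\tfrac Q2)x_2,\quad \dot y_1=(T-\tfrac Q2)y_1,\quad \dot y_2=(T+\tfrac Q2)y_2 .$$
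Thus on $U$,
$$\begin{aligned}
2\dot W={}&4\lambda Q^2+2T(x_1x_2+y_1y_2)\\
&+T\big[(1+\tfrac t2)(x_1^2+y_2^2)+(1-\tfrac t2)(x_2^2+y_1^2)\big].
\end{aligned}\tag{3.6}$$

### Step 3. An exact correction

Let $J$ be the complex structure of $[h]$. Define the smooth $1$-form
$$\eta=\tfrac12\operatorname{tr}(JS\,DS)+\frac{Q^2}{T}\operatorname{tr}(JSA)$$
on $\Sigma$. In the eigenframe, $\operatorname{tr}(JS\,DS)=4Q^2\gamma$ and $\operatorname{tr}(JSA)=2Q\beta$. So on $U$,
$$\eta=\psi_+\,(\gamma+\beta)+\psi_-\,(\gamma-\beta),\qquad \psi_\pm=Q^2(1\pm t).$$
Since $T(1\pm t)=e^{\pm r}$, the derivatives with respect to $r$ are
$$\psi_\pm'=Qe^{\pm r}(2\pm t-t^2),\qquad \psi_+'+\psi_-'=4QT .$$
By (3.4) and (3.5),
$$\begin{aligned}
\frac{d\eta}{d\mu}={}&2\lambda Q^2+4QT(r_1p-r_2q)-2\psi_+'c_1r_1+2\psi_-'c_2r_2\\
&+4Q^2t\,(c_1p-c_2q)-4\psi_+c_1^2-4\psi_-c_2^2\\[2pt]
={}&2\lambda Q^2+2T(x_1x_2+y_1y_2)-2T(2+t-t^2)x_1x_3-2T(2-t-t^2)y_1y_3\\
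&+2Tt\,(x_2x_3-y_2y_3)-4T(x_3^2+y_3^2).
\end{aligned}$$

Put $I=2\dot W-d\eta/d\mu$. This is a smooth function on $\Sigma$. Subtracting the last formula from (3.6) gives, on $U$,
$$I=2\lambda Q^2+T\big(B_t(x)+B_{-t}(y)\big), \tag{3.7}$$
where
$$B_\tau(x)=(1+\tfrac\tau2)x_1^2+(1-\tfrac\tau2)x_2^2+2(2+\tau-\tau^2)x_1x_3-2\tau x_2x_3+4x_3^2 .$$

### Step 4. Positivity

For $|\tau|<1$, completing squares gives
$$B_\tau(x)=(1+\tfrac\tau2)(x_1+\ell_\tau x_3)^2+(1-\tfrac\tau2)\Big(x_2-\frac{2\tau}{2-\tau}x_3\Big)^2+b_\tau x_3^2,$$
where
$$\ell_\tau=\frac{2(2+\tau-\tau^2)}{2+\tau}\in[0,2],\qquad b_\tau=-2\tau+4\tau^2-\frac{2\tau^4}{2+\tau}-\frac{2\tau^2}{2-\tau}.$$
We always have $1/(2-\tau)\le1$.

* If $\tau\le0$, then $\tau^2/(2+\tau)\le1$, so $b_\tau\ge-2\tau\ge0$.
* If $\tau\ge0$, then $\tau^2/(2+\tau)\le\frac13$, so $b_\tau\ge-2\tau+\frac43\tau^2\ge-\frac34$.

In both cases $B_\tau(x)\ge\frac12(x_1+\ell_\tau x_3)^2-x_3^2$. Moreover,
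$$T(x_3^2+y_3^2)=Q^2\big((1+t)c_1^2+(1-t)c_2^2\big)\le\tfrac12Q^2|A|_h^2 .$$
By (3.7) and (3.1), on $U$ we have
$$I\ \ge\ 2Q^2\Big(\lambda-\tfrac14|A|_h^2\Big)+\frac T2\Big[(x_1+\ell_tx_3)^2+(y_1+\ell_{-t}y_3)^2\Big]\ \ge\ 0. \tag{3.8}$$
On $\Sigma\setminus\overline U$ we have $g_s=h$ and $\eta=0$, so $I=0$ there. By continuity, $I\ge0$ on $\Sigma$.

### Step 5. Conclusion

Suppose $[g]$ is extremal. By (3.2) and Stokes' theorem,
$$\int_\Sigma I\,d\mu=2\,\frac{d}{ds}\Big|_{s=0}\mathcal E([g_s])=0,$$
so $I\equiv0$. Every term in (3.8) therefore vanishes on $U$.

The first term shows that $U\ne\Sigma$, because (3.1) is strict somewhere. The two squares give $|r_i|\le2t|c_i|$ for $i=1,2$. Hence on $U$,
$$|dr|_h\le|A|_h\tanh r\le|A|_h\,r .$$
Thus $\log r$ has bounded gradient on $U$. So $r$ cannot tend to zero along a path of finite length in $U$. Since $\Sigma$ is connected and $U\neq\Sigma$, the set $U$ is empty, and $[g]=[h]$. ∎

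## 4. Flat structures

### Proof of Theorem A(1)

We use the theorem of Labourie [La] and Loftin [Lo], in the normalisation of [M1, §5.1]. A properly convex $\mathfrak p$ contains ${}^h\nabla+A$, where $h$ is the Blaschke metric and $h(A(\cdot)\cdot,\cdot)$ is the real part of a holomorphic cubic differential. Moreover,
$$K=-1+\tfrac12|A|_h^2 .$$
Thus $[h]$ is extremal and $\lambda=1$.

We also have $K\le0$, a fact due to Calabi [Ca]. This is clear if $A\equiv0$. Otherwise, holomorphicity gives $\Delta_h\log|A|_h^2=6K$ away from the zeros of $A$. So $K\le0$ at a maximum of $|A|_h$, which is also a maximum of $K$.

Theorem B therefore applies. The inequality and the value of the minimum are (3.3) and (3.2) with $\lambda=1$. ∎

### Proof of the Corollary

Write the Weyl connection associated with $[g]$ as
$$D={}^g\nabla+g\otimes X-X^\flat\otimes\mathrm{Id}-\mathrm{Id}\otimes X^\flat .$$
The decomposition $(\nabla-{}^g\nabla)_0=A+(g\otimes X)_0$ is orthogonal, and it gives [M4, §2.2]
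$$\mathcal F(g)=\mathcal E([g])+\tfrac43\int_\Sigma|X|_g^2\,d\mu_g .$$
By Theorem A(1), $\mathcal F(g)\ge\mathcal E([h])=\mathcal F(h)$. Equality holds exactly when $[g]=[h]$ and ${}^g\nabla=D={}^h\nabla$. This means that $g$ is a constant multiple of $h$. ∎

### The equation for flat extremal structures

Define the projective Schouten tensor $P$ of a connection by $\operatorname{Ric}(X,Y)=2P(X,Y)-P(Y,X)$. By the classical criterion, the connection is projectively flat if and only if $(\nabla_XP)(Y,Z)$ is symmetric in $X$ and $Y$.

Let $[g]$ be extremal and $\nabla=\nabla^{[g]}$. Then $P(\partial,\partial)=0$. Put $k=-2P(\partial,\bar\partial)$, so that $k\,|dz|^2$ is a globally defined complex density. By (2.2),
$$f_{\bar z}+|a|^2=\bar k-\tfrac12k. \tag{4.1}$$
By (2.1),
$$(\nabla_{\bar\partial}P)(\partial,\bar\partial)=-\tfrac12(k_{\bar z}-\bar fk),\qquad (\nabla_\partial P)(\bar\partial,\bar\partial)=0 .$$
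Hence $\mathfrak p$ is flat if and only if
$$k_{\bar z}=\bar fk. \tag{4.2}$$
These are the structure equations of [M1, §4] in a coordinate.

The class $[g]$ is closed exactly when $d(f\,dz+\bar f\,d\bar z)=0$. By (4.1), this means that $k$ is real. The Ricci tensor of $\nabla$ is symmetric and positive definite at a point exactly when $k$ is real and negative there.

Suppose $\mathfrak p$ is flat and $k$ has no zeros. Then $f=(\log\bar k)_z$, the cubic differential $C\,dz^3$ with $C=ak$ is holomorphic, and the conjugate of (4.1) reads
$$(\log k)_{z\bar z}=k-\tfrac12\bar k-\frac{|C|^2}{|k|^2}. \tag{4.3}$$
The converse also holds.

**Lemma 2.** *On a Riemann surface, let $k|dz|^2$ be a smooth nowhere vanishing complex density and $C\,dz^3$ a holomorphic cubic differential satisfying (4.3). Then (2.1), with $f=(\log\bar k)_z$ and $a=C/k$, defines a projectively flat connection for which the given conformal structure is extremal. The conformal structure is closed if and only if $k$ is real.*

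*Proof.* Under a holomorphic change of coordinate, $f$ transforms like the Christoffel symbol of a conformal metric. Also, $a\,dz^2\otimes\bar\partial$ is a tensor. So the connection is globally defined.

We have $a_{\bar z}+\bar fa=C_{\bar z}/k=0$, which is extremality. Equation (4.3) gives (4.1), so $k=-2P(\partial,\bar\partial)$. Equation (4.2) holds by the definition of $f$. ∎

### Proof of Theorem A(2)

(i) ⇒ (iii). By part (1), $[g]$ is the Blaschke class. So $\operatorname{Ric}^+(\nabla^{[g]})=-h$ is negative definite.

(iii) ⇒ (ii). By (4.2), $k$ is locally the product of a holomorphic function and a nowhere vanishing smooth function. So either $k\equiv0$, or its zeros are isolated and have positive index.

If $k\equiv0$, then $2K=|A|_g^2$, which contradicts $\chi(\Sigma)<0$. The bundle of complex densities is trivial, so the indices sum to zero. Hence $k$ has no zeros.

By (iii), we can write $k=|k|e^{i\vartheta}$ with a smooth function $\vartheta:\Sigma\to(-\pi,\pi)$. In the metric $|k||dz|^2$, the imaginary part of (4.3) is
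$$\Delta\vartheta=6\sin\vartheta .$$
Multiplying by $\vartheta$ and integrating gives $\int(|d\vartheta|^2+6\vartheta\sin\vartheta)=0$. Hence $\vartheta\equiv0$, and $[g]$ is closed.

(ii) ⇒ (i). This is [M1, Theorem 5.2]. ∎

## 5. Proof of Theorem C

By Lemma 2, it suffices to find non-real, nowhere vanishing solutions of (4.3), both with $C=0$ and with $C\neq0$. We insert a thin cylinder between two hyperbolic cusps, in the spirit of grafting [G]. We then correct the error by the usual gluing method, namely a uniform linear estimate followed by a contraction argument.

### Step 1. The cylinder

For $C=0$ and $k=\kappa(y)$, where $z=x+iy$, equation (4.3) becomes
$$(\log\kappa)''=4\kappa-2\bar\kappa. \tag{5.1}$$
This is a real form of the open $A_2$ Toda system, whose solutions are classically given by exponential sums. For real $m,n>0$ put
$$F(y)=1-\frac{ne^{imy}+me^{-iny}}{m+n}.$$
Expanding gives $F'^2-FF''=mn\,e^{i(m-n)y}\bar F$. Wherever $F\ne0$, define
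$$\kappa=-\tfrac12(\log F)''=\frac{mn}{2}\,e^{i(m-n)y}\,\frac{\bar F}{F^2}. \tag{5.2}$$
Then $(\log\kappa)''=(\log\bar F)''-2(\log F)''=4\kappa-2\bar\kappa$, so $\kappa$ solves (5.1).

Near $y=0$ we have $F=\frac{mn}2y^2G$, where $G$ is analytic in $(y,m,n)$ and equals $1$ at $y=0$. Thus $\kappa=y^{-2}-\frac12(\log G)''$. In particular, $y^2\kappa$ is analytic near $0$ and
$$y^2\kappa(y)=1+O(y^2). \tag{5.3}$$

Now fix $n=1$ and an integer $m\ge2$. Then $\operatorname{Re}F>0$ on $(0,2\pi)$, and
$$F(2\pi-y)=\overline{F(y)},\qquad \kappa(2\pi-y)=\overline{\kappa(y)} .$$
The principal argument of $F$ tends to $0$ at both ends of the interval. By (5.2), the argument of $\kappa$ changes by $2\pi(m-1)\neq0$ across $(0,2\pi)$.

**Lemma 3.** *The only bounded solution on $(0,2\pi)$ of*
$$w''=4\kappa w-2\bar\kappa\bar w \tag{5.4}$$
*is $w=0$.*

*Proof.* Equation (5.4) is the linearisation of (5.1) in $\log\kappa$. Differentiating $\log\kappa$ with respect to the real parameters $(m,n)$, in a direction $(\dot m,\dot n)$, gives the solution
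$$w=\frac{\dot m}{m}+\frac{\dot n}{n}+i(\dot m-\dot n)y+\overline{\dot F/F}-2\dot F/F .$$
It is bounded near $0$, because $F=\frac{mn}2y^2G$.

The map $\xi\mapsto\bar\xi-2\xi$ is invertible, and $F$ has a double zero at $2\pi$. So $w$ can be bounded near $2\pi$ only if $\dot F(2\pi)=\dot F'(2\pi)=0$. But
$$\dot F(2\pi)=\frac{2\pi i\,(m\dot n-n\dot m)}{m+n},\qquad \dot F'(2\pi)=\frac{2\pi mn\,(\dot m+\dot n)}{m+n},$$
and these vanish together only for $\dot m=\dot n=0$.

We have found a real two-dimensional space $\mathcal S$ of solutions that are bounded near $0$, and whose nonzero elements are unbounded near $2\pi$. The symmetry $w(y)\mapsto\overline{w(2\pi-y)}$ of (5.4) gives a space $\mathcal S^*$ with the two ends exchanged.

These spaces intersect trivially, so the real four-dimensional solution space is $\mathcal S\oplus\mathcal S^*$. Boundedness near $2\pi$ forces the $\mathcal S$-component to vanish. Boundedness near $0$ forces the $\mathcal S^*$-component to vanish. ∎

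### Step 2. An approximate solution

Fix a genus $\mathsf g\ge2$. Let $X$ be a complete hyperbolic surface of finite area and genus $\mathsf g-1$ with two cusps. The cusps have disjoint neighbourhoods isometric to $(\mathbb R/\mathbb Z)\times(1,\infty)$ with the metric $y^{-2}|dz|^2$.

For small $\varepsilon>0$, rescale these coordinates to $z_j=x_j+iy_j$, $j=1,2$, with $x_j\in\mathbb R/\varepsilon\mathbb Z$ and $y_j>\varepsilon$. The metric is still $y_j^{-2}|dz_j|^2$. Delete the sets $\{y_j\ge4\varepsilon\}$ and attach the cylinder
$$N=(\mathbb R/\varepsilon\mathbb Z)\times(\varepsilon,2\pi-\varepsilon)$$
by $z_1=z$ and $z_2=2\pi i-z$ along the annuli $\{\varepsilon<y_j<4\varepsilon\}$. The result is a closed Riemann surface $X_\varepsilon$ of genus $\mathsf g$.

Fix a smooth cutoff $\zeta$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. On the two annuli put
$$k_\varepsilon=y_j^{-2}\exp\Big(\zeta(y_j/\varepsilon)\log\big(y_j^2\kappa(y)\big)\Big),$$
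using the principal logarithm. Let $k_\varepsilon|dz|^2$ be $\kappa(y)|dz|^2$ on the rest of $N$, and the hyperbolic density off $N$. This is a smooth nowhere vanishing density. Define
$$u=\frac{k_\varepsilon}{|k_\varepsilon|},\qquad E=\frac{4(\log k_\varepsilon)_{z\bar z}-4k_\varepsilon+2\bar k_\varepsilon}{|k_\varepsilon|}.$$

These globally defined functions have the following properties for small $\varepsilon$.

**(a)** $\|E\|_\infty=O(\varepsilon^2)$. Indeed, $E$ vanishes off the annuli. On them, write $k_\varepsilon=y_j^{-2}e^v$. By (5.3), $v=O(\varepsilon^2)$ and $v''=O(1)$. So $E=2+y_j^2v''-4e^v+2e^{\bar v}$, up to the bounded factor $|e^{-v}|$, and this is $O(\varepsilon^2)$.

**(b)** There is $\delta>0$, independent of $\varepsilon$, such that $\operatorname{Re}u\ge\frac34$ outside $\{\delta\le y\le2\pi-\delta\}\subset N$. This also follows from (5.3).

**(c)** The map $u$ has winding number $m-1\ne0$ along a loop that crosses $N$ once and returns through the complement of $N$.

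### Step 3. A uniform linear estimate

Let $\Delta$ be the Laplacian of $|k_\varepsilon||dz|^2$. Define the real-linear operator
$$Lw=\Delta w-4uw+2\bar u\bar w$$
on complex-valued functions on $X_\varepsilon$.

**Lemma 4.** *There is $M$ such that $\|w\|_\infty\le M\|Lw\|_\infty$ for all sufficiently small $\varepsilon$ and all smooth $w$.*

*Proof.* Otherwise there are $\varepsilon_i\to0$ and $w_i$ with $\|w_i\|_\infty=1$ and $\|Lw_i\|_\infty\to0$. At a point where $|w_i|=1$,
$$0\ge\tfrac12\Delta|w_i|^2\ge\operatorname{Re}(\bar w_i\Delta w_i)\ge4\operatorname{Re}u-2-\|Lw_i\|_\infty .$$
By (b), for large $i$ this point lies in $\{\delta\le y\le2\pi-\delta\}$.

Lift $w_i$ to the strip $\mathbb R\times(4\varepsilon_i,2\pi-4\varepsilon_i)$. There it is $\varepsilon_i$-periodic in $x$ and satisfies
$$(\partial_x^2+\partial_y^2)w_i=4\kappa w_i-2\bar\kappa\bar w_i+|\kappa|\,Lw_i .$$
By the interior gradient estimate for the Poisson equation, a subsequence converges locally uniformly on $\mathbb R\times(0,2\pi)$.

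The limit is independent of $x$, because the periods tend to zero. It solves (5.4) weakly, and hence classically. Its modulus is at most $1$, and equals $1$ at some $y\in[\delta,2\pi-\delta]$. This contradicts Lemma 3. ∎

The operator $L$ is a zeroth-order perturbation of $\Delta$, so it has index zero. By Lemma 4 it is bijective on smooth functions. By density, $L^{-1}$ extends to $C^0(X_\varepsilon,\mathbb C)$ with norm at most $M$, and the extension produces weak solutions.

### Step 4. An exact solution

Let $C\,dz^3$ be any holomorphic cubic differential on $X_\varepsilon$ with $|C|^2/|k_\varepsilon|^3\le\varepsilon^2$. We may take $C=0$. We may also take $C\ne0$, since these differentials form a space of dimension $5\mathsf g-5>0$.

For $k=k_\varepsilon e^w$, equation (4.3) becomes $Lw=\mathcal N(w)$, where
$$\mathcal N(w)=-E+4u(e^w-1-w)-2\bar u(e^{\bar w}-1-\bar w)-\frac{4|C|^2}{|k_\varepsilon|^3}\,e^{-2\operatorname{Re}w}.$$
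On the ball $\|w\|_\infty\le\varepsilon$, the map $\mathcal N$ has size $O(\varepsilon^2)$ by (a), and it has Lipschitz constant $O(\varepsilon)$. For small $\varepsilon$, the map $L^{-1}\mathcal N$ is therefore a contraction of this ball into itself. Its fixed point $w$ is smooth by elliptic regularity.

Thus $k=k_\varepsilon e^w$ is a nowhere vanishing solution of (4.3). Its phase $k/|k|$ is homotopic to $u$, so it is non-constant by (c). Hence $k$ is not real.

By Lemma 2, we obtain a flat projective structure for which the conformal structure of $X_\varepsilon$ is extremal and not closed. Since $a=C/k$, we have $A\equiv0$ exactly when $C=0$. ∎
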